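# Expansivity of algebraic cellular automata: all dimensions, beyond groups, and a sharp time bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castronuovo, Dennunzio and Margara proved that expansivity is decidable for group cellular automata on the one-dimensional full shift. We prove that expansivity and positive expansivity are decidable on every group shift in every dimension, and more generally on every subshift closed under a Mal'cev operation. The nonexpansive directions form a computable rational polyhedral set. In dimension one we prove a sharp bound on the expansion time, independent of the radius, for all congruence modular algebras. This puts the original problem in polynomial time, even for permutation groups given by generators. Over commutative monoids, the two-dimensional problem is undecidable.

## 1. Introduction

Throughout, $A$ is a finite set, $d\ge1$ and $\mathbb N=\{0,1,\dots\}$. Subshifts $X\subseteq A^{\mathbb Z^d}$ are nonempty, and $(\sigma^nx)_j=x_{j+n}$. A *cellular automaton* (CA) on $X$ is a continuous shift-commuting map $X\to X$.

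For commuting CAs $F_1,\dots,F_k$ and $t\in\mathbb N^k$, write $F^t=F_1^{t_1}\cdots F_k^{t_k}$, and put
$$\Delta(x,y)=\{n\in\mathbb Z^d:(F^tx)_n\ne(F^ty)_n\text{ for some }t\in\mathbb N^k\}.$$
The tuple is *separating* if some finite set meets $\Delta(x,y)$ for all $x\neq y$. A CA $F$ is *positively expansive* if $(F)$ is separating. It is *expansive* if it is bijective and $(F,F^{-1})$ is separating.

A *witness* for $v\in\mathbb R^d\setminus\{0\}$ is a pair $x\ne y$ with $\Delta(x,y)\subseteq\{n:v\cdot n\ge0\}$. The *nonexpansive set* $\mathcal N$ consists of the vectors that have a witness. For $k=0$ it describes the nonexpansive half-spaces of $X$ in the sense of [3, 14].

### Previous results

Castronuovo, Dennunzio and Margara [6] decide expansivity for CAs that are automorphisms of $G^{\mathbb Z}$, where $G$ is a finite group. They leave open the computational cost and the extension to other algebraic structures. Positive expansivity on $G^{\mathbb Z}$ is decided in [11] for abelian $G$, and never holds for nonabelian $G$ [7]. Later papers treat transitivity [8], strong transitivity [9] and entropy [10], the last two in polynomial time for fixed dimension. All these results concern full shifts.

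For $d\geq2$, nontrivial full shifts carry no expansive CA [20], so the problem is about subshifts. A *group shift* is a subshift that is a subgroup of $G^{\mathbb Z^d}$. Group shifts are of finite type [18]. Béaur and Kari [2] decide injectivity, surjectivity, equicontinuity, sensitivity and nilpotency for their endomorphisms. Expansivity is not among these properties.

For automorphisms of compact *abelian* groups, Einsiedler, Lind, Miles and Ward [14] describe the nonexpansive set by Pontryagin duality, with an algorithm in the prime ideal case. Its relation to tropical varieties is developed in [13].

### New results

A *Mal'cev operation* is a map $m:A^3\to A$ with $m(a,b,b)=m(b,b,a)=a$. We apply it cell by cell. A *Mal'cev shift* is a subshift closed under $m$. An *endomorphism* of it is a CA satisfying $F(m(x,y,z))=m(Fx,Fy,Fz)$.

Taking $m(a,b,c)=ab^{-1}c$ covers all group CAs on group shifts. Rings, quasigroups, loops and Heyting algebras also have Mal'cev terms [5].

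**Theorem A.** *Let $X\subseteq A^{\mathbb Z^d}$ be a Mal'cev shift with commuting endomorphisms $F_1,\dots,F_k$, where $k\ge0$.*

1. *$X$ is of finite type, and $\mathcal N\cup\{0\}$ is a finite union of closed rational polyhedral cones.*
2. *These cones can be computed from $d$, $m$, a finite list of forbidden patterns defining $X$, and the local rules.*
3. *It is decidable whether the tuple is separating, and whether an endomorphism is expansive or positively expansive.*

To my knowledge, the statements about $\mathcal N$ and expansivity are new already for nonabelian group shifts.

Mal'cev shifts are more general than group shifts even up to conjugacy. Take the graph on the vertex set $\mathbb Z/2$ with adjacency matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Define $m$ on edges by the Mal'cev identities where they apply. Elsewhere choose any edge whose source is the sum of the three sources and whose target is the sum of the three targets. The edge shift is closed under $m$ and has entropy $\log\frac{3+\sqrt5}2$. The entropy of a one-dimensional group shift is the logarithm of an integer [17].

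Now let $d=1$ and $a,b\in\mathbb N$. Call $F$ *left $(a,b)$-determined* if, for all $x,y\in X$,
$$(F^tx)_j=(F^ty)_j\ \text{ for all } j<0,\ 0\le t\le a+b\quad\Longrightarrow\quad(F^ax)_0=(F^ay)_0 .$$
Define *right $(a,b)$-determined* with $j>0$ in place of $j<0$. Both properties persist when $a$ or $b$ increases.

Call a finite algebra $A$ *modular* if every subalgebra of every finite power of $A$ has a modular congruence lattice. This holds in every congruence modular variety, in particular for lattices and for algebras with a Mal'cev term [5]. Let $\ell(A)$ be the length of the congruence lattice of $A$. Then $\ell(A)\le|A|-1$. For a group, $\ell(G)$ is the chief length, which is at most $\log_2|G|$.

**Theorem B.** *Let $A$ be modular and $\ell=\ell(A)$. Let $X\subseteq A^{\mathbb Z}$ be a subshift and a subalgebra in which every letter occurs. Let $F$ be a surjective CA on $X$ that is an algebra endomorphism.*

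1. *If $F$ is left $(a,b)$-determined, then it is left $(a',b')$-determined for some $a'\le a$ and $b'\le b$ with $a'+b'\le\ell$. The same holds on the right.*
2. *A bijective $F$ is expansive if and only if it is left and right $(\ell,\ell)$-determined. Also, $F$ is positively expansive if and only if it is left and right $(0,\ell)$-determined.*
3. *For every $\ell\geq1$, neither criterion holds with $\ell-1$ in place of $\ell$, even for the full shift over $(\mathbb Z/2)^\ell$.*

In particular, the constant $k_{\mathcal F}$ obtained by compactness in [6, Lemma 1] can be taken to be the chief length of $G$, whatever the local rule.

**Theorem C.**

1. *In Theorem B, the two criteria are decidable when $X$ is sofic and given by a labelled graph.*
2. *Expansivity and positive expansivity of group CAs on $G^{\mathbb Z}$ are decidable in polynomial time. Here $G$ is given by a multiplication table or by generating permutations. The local rule $h_{-\rho}(g_{-\rho})\cdots h_\rho(g_\rho)$ is given by listing the $2\rho+1$ endomorphisms $h_i$ on generators.*
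3. *For each fixed Mal'cev operation on $A$, both properties are decidable for endomorphisms of $A^{\mathbb Z}$ in time polynomial in the size of the rule table.*

Theorem A does not extend from groups to monoids.

**Theorem D.** *Given a finite commutative idempotent monoid $A$ and a subshift of finite type $X$ that is a submonoid of $A^{\mathbb Z^2}$, it is undecidable whether $\sigma^{(1,1)}$ is expansive on $X$.*

We give no complexity bound for Theorem A. The decidability problem for one-dimensional CAs without algebraic structure [16] is not addressed.

### Sources of the methods

Section 2 adapts compactness arguments of Boyle and Lind [3]. Section 3 is an analogue of universal Gröbner bases. It uses the signatures of Bulatov and Dalmau [4], a well-quasi-order argument in the spirit of [1], and compactness of the space of orders as in Sikora [21]. Dong [12] develops related standard bases for groups of finitely supported configurations. Section 5 imitates conditional entropy computations, with an integer-valued rank in place of entropy.

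## 2. A compactness lemma

This section uses no algebraic structure.

**Lemma 1.** *For commuting CAs on any subshift:*

*(a) every $v\in\mathcal N$ has a witness with $x_0\ne y_0$;*

*(b) $\mathcal N\cup\{0\}$ is closed;*

*(c) the tuple is separating if and only if $\mathcal N=\emptyset$.*

*Proof.* We use two observations. First, if $n\in\Delta(x,y)$, applying a suitable $\sigma^nF^t$ gives a pair that differs at $0$ and whose set $\Delta$ lies in $\Delta(x,y)-n$. Call this *recentring at $n$*.

Second, suppose that the pairs $(x^j,y^j)$ all differ at $0$, and that each $n$ with $v\cdot n<0$ lies in only finitely many of the sets $\Delta(x^j,y^j)$. Then any limit point of the pairs is a witness for $v$ that differs at $0$.

For (a), recentre a witness at points $n_j\in\Delta(x,y)$ for which $v\cdot n_j$ tends to the infimum of $v\cdot n$ on $\Delta(x,y)$, and take a limit point. For (b), if $v_j\in\mathcal N$ and $v_j\to v\ne0$, take a limit point of witnesses provided by (a).

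For (c), a witness can be translated so that its set $\Delta$ misses any given finite set. So a separating tuple has $\mathcal N=\emptyset$.

Conversely, suppose the tuple is not separating. For each $j$ choose distinct configurations whose set $\Delta$ misses the Euclidean ball of radius $j$. Recentre at a point $n_j\in\Delta$ of least norm. Along a subsequence, $n_j/|n_j|\to v$. If $v\cdot n<0$, then
$$|n+n_j|^2-|n_j|^2=2n\cdot n_j+|n|^2<0$$
for large $j$, so $n$ is outside the recentred set $\Delta$. Hence $v\in\mathcal N$. ∎

**Corollary 2.** *A one-dimensional CA is positively expansive if and only if it is left and right $(0,b)$-determined for some $b$. A bijective one is expansive if and only if it is left and right $(b,b)$-determined for some $b$.*

*Proof.* By Lemma 1(a), $1\notin\mathcal N$ means that agreement on all cells $j<0$ at all times forces $x_0=y_0$. By compactness, finitely many times suffice. Argue symmetrically for $-1$ and apply Lemma 1(c). ∎

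## 3. Extending patterns from half-spaces

Fix a Mal'cev operation $m$ on $A$. A *box* is a product of $d$ nonempty integer intervals, possibly infinite. Let $C_r=[-r,r]^d$.

A *family* assigns to each finite box $B$ a nonempty set $L(B)\subseteq A^B$ closed under $m$. We require compatibility with translations, and $L(B)|_D\subseteq L(D)$ for boxes $D\subseteq B$. There are two main examples.

- A Mal'cev shift $X$ gives the family $L(B)=X|_B$.
- A *rule system* is a finite list of pairs $(S,R)$, with $S\subset\mathbb Z^d$ finite and nonempty and $R\subseteq A^S$ closed under $m$. For any box $B$, let $L(B)$ be the set of patterns on $B$ that satisfy every translated rule whose domain lies in $B$. As part of the definition, we require $L(\mathbb Z^d)\neq\emptyset$.

An *order* means a translation-invariant total order on $\mathbb Z^d$. Fix an order and $r\in\mathbb N$. For a finite box $B$ and $u\in B$, put $B_u=B\cap(u+C_r)$.

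A pattern $p$ on an initial segment $I$ of $B$ is *coherent in $B$* if, for every $u\in I$, its restriction to $\{w\in B_u:w\le u\}$ extends to an element of $L(B_u)$. We call $r$ *good* for the order if, for every finite box $B$, every pattern coherent in $B$ extends to an element of $L(B)$. Increasing $r$ strengthens coherence, so it preserves goodness.

**Lemma 3.** *For every family and every order, some $r$ is good.*

*Proof.* For a finite box $B\ni0$, let
$$\phi(B)=\{(x_0,y_0):x,y\in L(B),\ x_w=y_w\text{ for all }w\in B\text{ with }w<0\}.$$
This subset of $A^2$ decreases as $B$ grows. The finite boxes containing $0$, ordered by inclusion, form a copy of $\mathbb N^{2d}$. By Dickson's lemma, for each $(a,b)\in A^2$ there are finitely many minimal boxes $B$ with $(a,b)\notin\phi(B)$. Choose $r$ so that $C_r$ contains all these minimal boxes. Then
$$\phi(B)=\phi(B\cap C_r)\quad\text{for every finite box }B\ni0.\tag{1}$$

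Let $p\in A^I$ be coherent in $B$. We show by induction on $|I|$ that $p$ extends. The case $I=\emptyset$ holds because $L(B)\ne\emptyset$.

Let $u=\max I$. By induction, some $x\in L(B)$ agrees with $p$ below $u$. By coherence, some $y\in L(B_u)$ agrees with $p$ on $\{w\in B_u:w\le u\}$. Comparing $x|_{B_u}$ with $y$ and using (1) gives
$$(x_u,p_u)\in\phi(B_u-u)=\phi(B-u).$$
So there are $x',y'\in L(B)$ that agree below $u$, with $x'_u=x_u$ and $y'_u=p_u$. The pattern $m(x,x',y')\in L(B)$ equals $x$ below $u$ and equals $p_u$ at $u$. Hence it extends $p$. ∎

**Corollary 4.** *Every Mal'cev shift $X$ is of finite type, and every injective endomorphism of $X$ is surjective.*

*Proof.* Let $r$ be good for the family $X|_B$ and the lexicographic order. Suppose that the restriction of $x\in A^{\mathbb Z^d}$ to each translate of $C_r$ occurs in $X$. Then $x|_B$ is coherent for every finite box $B$, so it lies in $X|_B$. Hence $x\in X$.

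For an endomorphism $F$, the Mal'cev shifts $F^j(X)$ decrease. Their intersection is a Mal'cev shift, so it is defined by finitely many forbidden patterns. By compactness, these are all absent from some $F^j(X)$. Thus $F^{j+1}(X)=F^j(X)$. If $F$ is injective, this gives $F(X)=X$. ∎

For the rest of the section, $L$ comes from a rule system. Choose $r_0$ such that $S-S\subseteq C_{r_0}$ for every rule domain $S$.

**Lemma 5.** *Fix an order and $r\ge r_0$. Suppose that for every box $D\subseteq C_r$, every pattern coherent in $D$ extends to $L(D)$. Then $r$ is good.*

*Proof.* Let $p\in A^I$ be coherent in a finite box $B$. If $I\ne B$, put $u=\min(B\setminus I)$ and $D=B_u$. The restriction $p|_{D\cap I}$ is coherent in $D$, because $D_w\subseteq B_w$ for all $w\in D$. Since $D-u\subseteq C_r$, this restriction extends to some $y\in L(D)$. Setting $p_u=y_u$ gives a pattern on $I\cup\{u\}$ that is coherent in $B$.

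Repeating this, we reach a coherent pattern on all of $B$. A translated rule domain inside $B$, with greatest element $u$, lies in $\{w\in B_u:w\le u\}$. Coherence therefore implies that the rule is satisfied, so the pattern belongs to $L(B)$. ∎

Thus goodness of $r\geq r_0$ is a finite test, which depends only on the restriction of the order to $C_r$.

An *$r$-cone* is a class of vectors $v\in\mathbb R^d$ giving the same signs ($+$, $-$ or $0$) to all $v\cdot n$ with $n\in C_{2r}$. The $r$-cones are finitely many relatively open rational polyhedral cones. Linear programming lists them and finds a rational point in each.

**Proposition 6.** *Given a rule system, one can compute $r\geq r_0$ with the following property. Call a box small if it lies in a translate of $C_r$. Let $B$ be any box, and let $H=\{u:v\cdot u\le c\}$ with $v\in\mathbb R^d$ and $c\in\mathbb R$. Then $p\in A^{B\cap H}$ extends to $L(B)$ if and only if $p|_{D\cap H}$ extends to $L(D)$ for every small box $D\subseteq B$.*

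*Proof.* Call an order *generic* if it compares the values $v\cdot u$, for some $v$ with rationally independent coordinates. The restrictions of generic orders to $C_r$ are exactly those given by the open $r$-cones. By Lemma 5, we can therefore decide whether a given $r\ge r_0$ is good for all generic orders. Search for such an $r$.

Suppose the search does not stop. For each $r\geq r_0$, choose a generic order $<_r$ for which $r$ is not good. By a diagonal argument, a subsequence converges on every finite set to an order $<$. By Lemma 3, some $s\ge r_0$ is good for $<$. For large $r\geq s$ in the subsequence, $<_r$ and $<$ agree on $C_s$. By Lemma 5, $s$ is good for $<_r$, and hence so is $r$. This is a contradiction.

Let $r$ be the number found. The "only if" part is immediate. For the converse, first let $B$ be finite. Then $B\cap H$ is an initial segment of $B$ for any generic order given by a vector close enough to $v$. The hypothesis, applied to the small boxes $B_u$, shows that $p$ is coherent. So $p$ extends. For infinite $B$, exhaust $B$ by finite boxes and take a limit point of the resulting extensions. ∎

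**Proposition 7.** *Given a rule system, a finite box $B$, and signed coordinate vectors $\epsilon_1,\dots,\epsilon_s\in\{\pm e_1,\dots,\pm e_d\}$, one can compute*
$$L(B+\mathbb N\epsilon_1+\dots+\mathbb N\epsilon_s)|_B .$$
*In particular, one can compute $L(\mathbb Z^d)|_B$.*

*Proof.* By induction on $s$, it suffices to construct, for each signed coordinate vector $\epsilon$, a rule system $L'$ with
$$L'(B)=L(B+\mathbb N\epsilon)|_B\quad\text{for every box }B,\text{ finite or not}.\tag{2}$$
Take $r$ from Proposition 6. The rules of $L'$ are
$$\bigl(E,\ L(E+[0,2r]\epsilon)|_E\bigr),\qquad E\subseteq C_r\text{ a box}.$$
They are computable and closed under $m$. The inclusion $\supseteq$ in (2) is clear.

Conversely, let $p\in L'(B)$. We have $B=(B+\mathbb N\epsilon)\cap H$ for a set $H$ as in Proposition 6, where $H=\mathbb Z^d$ if $B$ is unbounded in direction $\epsilon$. Let $D\subseteq B+\mathbb N\epsilon$ be a small box and put $E=D\cap B$.

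If $E$ is empty, then $p|_E$ extends to $L(D)$ because $L(D)\ne\emptyset$. Otherwise $E$ is a small box and $D\subseteq E+[0,2r]\epsilon$, so $p|_E$ extends to $L(D)$ by the rule on $E$. By Proposition 6, $p$ extends to $L(B+\mathbb N\epsilon)$.

This proves (2). It also gives $L'(\mathbb Z^d)=L(\mathbb Z^d)\ne\emptyset$, so $L'$ is a rule system. ∎

## 4. Proof of Theorem A

Finite type was proved in Corollary 4.

**Step 1: rules for $X$.** Choose a finite box $S$ containing the domains of the forbidden patterns and the neighbourhoods of all $F_i$. Let $R_j\subseteq A^S$ consist of the patterns that extend to $S+C_j$ without a forbidden pattern. Each constraint $(S,R_j)$ defines $X$, and $R_j=X|_S$ for large $j$ by compactness. So a search finds a $j$ for which $R_j$ is closed under $m$. This gives a rule system for $X$. By Proposition 7, we can now compute $X|_B$ for every finite box $B$.

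**Step 2: space-time diagrams.** In dimension $d+k$, take the rule $X|_S$ on $S\times\{0\}$. For each $i$, add the rule
$$\{(x|_S,(F_ix)_0):x\in X\}\quad\text{on}\quad(S\times\{0\})\cup\{(0,e_i)\}.$$
These relations are computable, and they are closed under $m$ because the $F_i$ are endomorphisms. Let $L$ refer to these rules, and put $Q=\mathbb Z^d\times\mathbb N^k$.

Since the $F_i$ commute, $L(Q)$ consists exactly of the diagrams $(n,t)\mapsto(F^tx)_n$ with $x\in X$. Every finite set has a translate in $Q$, so $L(\mathbb Z^{d+k})\ne\emptyset$ by compactness. Thus we have a rule system. Compute its number $r$ from Proposition 6.

**Step 3: a rule system for each direction.** Let $v\in\mathbb R^d\setminus\{0\}$, extended by zeros to $\mathbb R^{d+k}$. For a box $B$, patterns $x,y\in A^B$ and $c\in\mathbb R$, define a pattern on $B\cap\{u:v\cdot u\le c\}$ by
$$[x,y]_c(u)=\begin{cases}x_u,&v\cdot u<c,\\ y_u,&v\cdot u=c.\end{cases}$$
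Put
$$M_v(B)=\{(x,y)\in L(B)\times A^B:\ [x,y]_c\text{ extends to }L(B)\text{ for every }c\in\mathbb R\}.$$
We claim that
$$v\in\mathcal N\iff\text{some }(x,y)\in M_v(Q)\text{ has }x_0\ne y_0.\tag{3}$$

Given such a pair, extend $[x,y]_0$ to $x'\in L(Q)$. The diagrams $x$ and $x'$ agree where $v\cdot u<0$ and differ at $0$. Hence $v\in\mathcal N$.

Conversely, if $v\in\mathcal N$, Lemma 1(a) gives diagrams $x,x'$ with these two properties. Let $y$ equal $x'$ where $v\cdot u=0$, and $x$ elsewhere. Then $x'$ extends $[x,y]_0$, and $x$ extends $[x,y]_c$ for every $c\ne0$. This proves (3).

Apply Proposition 6 for every $c$. Since $r\geq r_0$, the condition $x\in L(Q)$ is also tested on small boxes. We obtain
$$(x,y)\in M_v(Q)\iff(x,y)|_D\in M_v(D)\text{ for every small box }D\subseteq Q.\tag{4}$$

The sets $M_v(D)$ are compatible with translations, because $c$ ranges over all reals. They are closed under $m$, because forming $[x,y]_c$ commutes with $m$. They contain $(x,x)$ for every $x\in L(D)$. Hence the pairs $(D,M_v(D))$, for boxes $D\subseteq C_r$, form a rule system over the alphabet $A^2$. By (4), its set of solutions on $Q$ is $M_v(Q)$.

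**Step 4: finitely many directions suffice.** If $c$ is not a value of $u\mapsto v\cdot u$ on $D$, then $[x,y]_c$ is a restriction of $x$ and imposes no further condition. So $M_v(D)$ depends only on the preorder that $v$ induces on $D$, and is computable from that preorder.

The rule system of Step 3 therefore depends only on the $r$-cone of $v$ in $\mathbb R^d$. By (3), $\mathcal N$ is a union of $r$-cones. For each cone, Proposition 7 computes $M_v(Q)|_{\{0\}}$, and so decides whether the cone lies in $\mathcal N$. By Lemma 1(b), $\mathcal N\cup\{0\}$ is the union of $\{0\}$ and the closures of the selected cones. This proves parts 1 and 2.

**Step 5: the decision problems.** By Lemma 1(c), we can decide whether a tuple is separating. This includes positive expansivity.

For expansivity of $F$, first test injectivity. The set $\{(x,y)\in X^2:Fx=Fy\}$ is given by a computable rule system over $A^2$. The map $F$ is injective exactly when no letter $(a,b)$ with $a\ne b$ occurs in this subshift, and Proposition 7 decides this.

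If $F$ is injective, it is bijective by Corollary 4, and $F^{-1}$ is an endomorphism. To find its local rule, compute the relations $\{((Fx)|_{C_j},x_0):x\in X\}$ for increasing $j$, until one is the graph of a function. Then test whether $(F,F^{-1})$ is separating. ∎

## 5. Proof of Theorem B

Let $Y\subseteq A^{\mathbb Z^2}$ be the set of two-sided space-time diagrams: each row lies in $X$, and row $t+1$ is the image of row $t$. Then $Y$ is a subshift and a subalgebra. Since $F$ is surjective, every element of $X$ occurs as a row.

Say that a set of cells $T$ *determines* $S$ if any two elements of $Y$ that agree on $T$ also agree on $S$. Thus $F$ is left $(a,b)$-determined exactly when $(-\infty,0)\times[-a,b]$ determines the cell $(0,0)$.

### An integer-valued rank

For finite $S\subset\mathbb Z^2$, let $\operatorname{rk}(S)$ be the length of the congruence lattice of the finite algebra $Y|_S$. This is translation invariant, and $\operatorname{rk}(\emptyset)=0$.

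For finite sets $S\subseteq U$, let $\eta_S$ be the kernel of the projection $Y|_U\to Y|_S$. Then $\operatorname{rk}(S)$ is the length of the interval $[\eta_S,1]$ in the congruence lattice of $Y|_U$. Hence $\operatorname{rk}(S)\le\operatorname{rk}(U)$, with equality exactly when $S$ determines $U$.

In a finite modular lattice, the length $c(\theta)$ of $[\theta,1]$ satisfies
$$c(\alpha)+c(\beta)=c(\alpha\wedge\beta)+c(\alpha\vee\beta).$$
Since $\eta_S\wedge\eta_T=\eta_{S\cup T}$ and $\eta_S\vee\eta_T\le\eta_{S\cap T}$, we get
$$\operatorname{rk}(S)+\operatorname{rk}(T)\ge\operatorname{rk}(S\cup T)+\operatorname{rk}(S\cap T).$$
Consequently $\operatorname{rk}(S\mid T):=\operatorname{rk}(S\cup T)-\operatorname{rk}(T)$ is nonincreasing in $T$. For infinite $T$, define it as the minimum over the finite subsets of $T$. For finite $S,S'$ and arbitrary $T$, the following hold.

- **(R1)** $\operatorname{rk}(S\mid T)$ is a nonnegative integer, nonincreasing in $T$.
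- **(R2)** If sets $T_n$ increase to $T$, then $\operatorname{rk}(S\mid T_n)=\operatorname{rk}(S\mid T)$ for large $n$.
- **(R3)** $\operatorname{rk}(S\cup S'\mid T)=\operatorname{rk}(S\mid T)+\operatorname{rk}(S'\mid S\cup T)$.
- **(R4)** $\operatorname{rk}(S\mid T)=0$ if and only if $T$ determines $S$.

The first two are immediate. The last two are clear for finite $T$. They extend to infinite $T$ by (R2) and by compactness of $Y$, respectively.

For sets of times $I,K,J\subseteq\mathbb Z$ with $I$ finite, write
$$\langle I\mid K\rangle_J=\operatorname{rk}\Bigl(\{0\}\times I\ \Big|\ (\{0\}\times K)\cup\bigl((-\infty,0)\times J\bigr)\Bigr).$$
We omit $K$ when it is empty, and write $t$ for $\{t\}$. This quantity is nonincreasing in $K$ and $J$, and is unchanged when $I,K,J$ are translated together. By (R4), $F$ is left $(a,b)$-determined if and only if $\langle0\rangle_{[-a,b]}=0$.

**Lemma 8.** *There is an integer $\ell_0\le\ell$ such that $\langle J\rangle_J=\ell_0$ for every nonempty finite interval $J$.*

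*Proof.* We may take $J=[0,s]$. By (R3) and translation invariance,
$$\operatorname{rk}([0,n)\times J)=\sum_{i=0}^{n-1}\operatorname{rk}\bigl(\{0\}\times J\mid[-i,0)\times J\bigr).$$
By (R2), it follows that $\operatorname{rk}([0,n)\times J)/n\to\langle J\rangle_J$.

If $F$ has radius $\rho$, the segment $[-s\rho,n+s\rho)\times\{0\}$ determines $[0,n)\times J$. Hence
$$\operatorname{rk}([0,n)\times\{0\})\le\operatorname{rk}([0,n)\times J)\le\operatorname{rk}([-s\rho,n+s\rho)\times\{0\}).$$
Dividing by $n$ and letting $n\to\infty$ gives $\langle J\rangle_J=\langle0\rangle_{\{0\}}$. This number is at most $\operatorname{rk}(\{(0,0)\})=\ell$. ∎

### Part 1

For $i\in\mathbb N$, put
$$\nu_i=\langle0\mid(-\infty,0)\rangle_{(-\infty,i]},\qquad\mu_i=\langle0\mid(0,\infty)\rangle_{[-i,\infty)}.$$
These are nonincreasing sequences of nonnegative integers. Set
$$\Sigma(a,b)=\sum_{i<a}\mu_i+\sum_{i<b}\nu_i.$$

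Take any $a,b\in\mathbb N$ and let $J=[-a,b]$. Expand $\langle J\rangle_J$ by (R3), in the order $0,1,\dots,b,-1,\dots,-a$:
$$\ell_0=\langle0\rangle_J+\sum_{t=1}^b\langle t\mid[0,t)\rangle_J+\sum_{t=1}^a\langle-t\mid(-t,b]\rangle_J .$$
By (R1), the terms of the two sums are at least $\nu_{b-t}$ and $\mu_{a-t}$, respectively. Hence
$$\langle0\rangle_{[-a,b]}\le\ell_0-\Sigma(a,b)\qquad\text{for all }a,b\in\mathbb N.\tag{5}$$

Now suppose that $F$ is left $(a,b)$-determined, and let $J_n=[-n-a,n+b]$. Then $\langle t\rangle_{J_n}=0$ for all $t\in[-n,n]$. Expand $\langle J_n\rangle_{J_n}$, taking these times first, then the later times, and then the earlier ones:
$$\ell_0=\sum_{t=1}^b\langle n+t\mid[-n,n+t)\rangle_{J_n}+\sum_{t=1}^a\langle-n-t\mid(-n-t,n+b]\rangle_{J_n}.$$
After translation, the terms of the two sums are
$$\langle0\mid[-2n-t,0)\rangle_{[-2n-a-t,\ b-t]}\quad\text{and}\quad\langle0\mid(0,2n+b+t]\rangle_{[t-a,\ 2n+b+t]}.$$
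By (R2), for large $n$ they equal $\nu_{b-t}$ and $\mu_{a-t}$. Therefore $\Sigma(a,b)=\ell_0$.

Let $a'$ be the number of nonzero terms among $\mu_0,\dots,\mu_{a-1}$. Let $b'$ be the number of nonzero terms among $\nu_0,\dots,\nu_{b-1}$. Since the sequences are nonincreasing, $\Sigma(a',b')=\ell_0$. Since the terms are integers, $a'+b'\le\ell_0\le\ell$. By (5), $\langle0\rangle_{[-a',b']}=0$, so $F$ is left $(a',b')$-determined. Reflecting space gives the statement on the right.

### Parts 2 and 3

Part 2 follows from part 1 and Corollary 2.

For part 3, view configurations over $(\mathbb Z/2)^\ell$ as $\ell$ binary tracks, and let
$$F(x^1,\dots,x^\ell)=(x^2,\dots,x^\ell,\tau x^1).$$
Then $F^\ell$ applies $\tau$ to every track. So $F$ is expansive for $\tau=\sigma$, and positively expansive for $\tau=\sigma+\sigma^{-1}$.

Let $z$ have a single $1$, at cell $0$ of track $\ell$. For $0\le t<\ell$, the configuration $F^tz$ vanishes on all cells $j<0$. If $\tau=\sigma$, this also holds for all $t<0$. Comparing with the zero configuration shows that the first map is not left $(\ell-1,\ell-1)$-determined, and the second is not left $(0,\ell-1)$-determined. ∎

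## 6. Proof of Theorem C

Let $F$ have radius $\rho\ge1$, and put $T=a+b$. If $x$ and $y$ agree on all cells $j<0$, then $(F^tx)_j=(F^ty)_j$ automatically for $j<-T\rho$ and $0\le t\le T$. The remaining conditions in the definition of "left $(a,b)$-determined" involve only the cells $[-2T\rho,T\rho]$ of $x$ and $y$. The right-hand case is symmetric throughout.

**Part 1.** A counterexample is a bi-infinite path in the product of the labelled graph with itself. Its two labels must agree at all negative positions, and must satisfy a given condition on a finite window. The existence of such a path is a reachability question in a finite graph.

For parts 2 and 3, no separate surjectivity test is needed. An injective CA on a full shift is surjective. A positively expansive CA cannot identify two distinct configurations that differ in finitely many cells, since those cells could be shifted outside any given window. So it too is surjective, by the Garden of Eden theorem (see [16]). Conversely, the $(0,\ell)$ criterion implies positive expansivity for any CA, by Corollary 2.

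**Part 2.** A multiplication table gives the regular permutation representation, so assume $G$ is a permutation group. We use two standard polynomial-time algorithms [19]. One computes the order of a permutation group from generators. The other evaluates a homomorphism between permutation groups that is specified on generators.

In particular, for homomorphisms $\Phi:G^q\to G^{q'}$ and $\psi:G^q\to G$ given on generators, we can test whether $\ker\Phi\subseteq\ker\psi$. This holds exactly when $\Phi$ and $(\Phi,\psi)$ have images of the same order. The time is polynomial in $q$, $q'$ and the input size.

Let $\lambda=\lceil\log_2|G|\rceil$. It is at least $\ell$ and is polynomial in the input size. We may use $\lambda$ in place of $\ell$ in Theorem B(2), so that $T\le2\lambda$. Identify $G^{[0,T\rho]}$ with the configurations supported in $[0,T\rho]$, and put
$$\Phi(x)=\bigl((F^tx)_j\bigr)_{-T\rho\le j<0,\ 0\le t\le T},\qquad\psi(x)=(F^ax)_0 .$$
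Replacing a pair $x,y$ by $x^{-1}y$ shows that $F$ is left $(a,b)$-determined if and only if $\ker\Phi\subseteq\ker\psi$. Both maps are evaluated on generators by simulating $F$ for $T$ steps.

It remains to test injectivity. Regard the kernel of the local rule as the edge set of a graph on $G^{2\rho}$, where each word joins its prefix to its suffix. The bi-infinite paths are the elements of $\ker F$.

The vertices that start a path of length $i$ form a subgroup. These subgroups decrease with $i$, and each determines the next. So they are constant from $i=s:=2\rho\lambda$ onward, and a vertex that starts a path of length $s$ starts an infinite path. The same holds backwards.

Thus $F$ is injective if and only if every $x\in G^{[-s-\rho,s+\rho]}$ with $(Fx)_j=1$ for all $|j|\le s$ has $x_0=1$. This is another kernel inclusion of polynomial size.

**Part 3.** Injectivity is decidable in time polynomial in the rule table [22]. The algebra $(A,m)$ is modular, so Theorem B applies.

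Fix two distinct letters as the values of $(F^ax)_0$ and $(F^ay)_0$. The existence of a counterexample is then a constraint satisfaction problem on the polynomially many relevant cells of two space-time diagrams. Its relations are equality, singletons, and the graph of the local rule. All are closed under $m$.

Bulatov and Dalmau [4] solve in polynomial time every constraint satisfaction problem whose explicitly listed relations are closed under a fixed Mal'cev operation. Apply their algorithm to each pair of letters. ∎

## 7. Proof of Theorem D

Consider a finite list of conditions on sets $P_1,\dots,P_s\subseteq\mathbb N$, each of one of the forms
$$c\in P_i\ \ (c\in\{0,1\}),\qquad P_i\cap P_j\subseteq P_k,\qquad P_i+P_j\subseteq P_k.$$
It has a least solution, whose elements are those derivable in finitely many steps. Every conjunctive grammar over a one-letter alphabet takes this form after adding auxiliary variables. Jeż and Okhotin [15] proved that emptiness is undecidable for such grammars. So it is undecidable whether $P_1=\emptyset$ in the least solution $(P_i)$.

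Given such a list, we define a subshift with finitely many binary tracks on cells $(p,q)\in\mathbb Z^2$.

- Tracks $U_0,\dots,U_s$ depend only on $p$.
- Tracks $V_0,\dots,V_s$ depend only on $q$.
- Tracks $W_1,\dots,W_s$ depend only on $p+q$.
- One track is a constant bit $g$, and one is a set $Z\subseteq\mathbb Z^2$.

Regard $U_i,V_i,W_i$ as subsets of $\mathbb Z$. At each cell $(p,q)$, impose the following rules.

1. If $(p,q)\in Z$, then $p\in U_0$ and $q\in V_0$.
2. For each condition $c\in P_i$: if $(p,q)\in Z$, then $p+q+c\in W_i$.
3. For $1\le i\le s$: if $p+q\in W_i$ and $q\in V_0$, then $p\in U_i$. If $p+q\in W_i$ and $p\in U_0$, then $q\in V_i$.
4. For each condition $P_i\cap P_j\subseteq P_k$: if $p+q\in W_i\cap W_j$, then $p+q\in W_k$.
5. For each condition $P_i+P_j\subseteq P_k$: if $p\in U_i$ and $q\in V_j$, then $p+q\in W_k$.
6. If $p+q\in W_1$, then $g=1$. If $g=1$, then $(p,q)\in Z$.

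All these constraints, including the constancy conditions on tracks, consist of local implications from a conjunction of bits to a bit. They therefore define a subshift of finite type $X$ that is closed under bitwise AND and contains the all-ones configuration. Thus $X$ is a submonoid of $A^{\mathbb Z^2}$, where $A$ is a power of $(\{0,1\},\wedge)$.

*Suppose $P_1\neq\emptyset$.* Consider a configuration with some $(p_0,q_0)\in Z$. By rules 1–5 and induction on derivations, $n\in P_i$ implies
$$p_0+q_0+n\in W_i,\qquad p_0+n\in U_i,\qquad q_0+n\in V_i.$$
Rule 6 then gives $Z=\mathbb Z^2$. So in every configuration, the tracks $Z$ and $g$ are constant.

The set $\{(t,t),(t+1,t):t\in\mathbb Z\}$ meets every row, column and antidiagonal. It therefore determines the whole configuration, and $\sigma^{(1,1)}$ is expansive.

*Suppose $P_1=\emptyset$.* Set $U_0=V_0=\{0\}$, $g=0$, and $U_i=V_i=W_i=P_i$ for $i\geq1$. All rules hold both for $Z=\emptyset$ and for $Z=\{(0,0)\}$. These two configurations differ in a single cell. For any finite $E$, that cell can be translated outside $E+\mathbb Z(1,1)$. So $\sigma^{(1,1)}$ is not expansive.

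Thus $\sigma^{(1,1)}$ is expansive exactly when $P_1\ne\emptyset$, which is undecidable. ∎
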